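# Survival and ionization of the Dirac hydrogen atom in an expanding universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirac equation with the Coulomb potential in a spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) space-time whose Hubble parameter $H(t)$ is positive and has integrable derivative. A Minkowski level $E$ of the hydrogen-like atom survives for all time if and only if
$$\int_0^\infty H(t)^{-2N}e^{-\pi(m-E)/H(t)}\,dt<\infty,\qquad N=\frac{\nu E}{\sqrt{m^2-E^2}},$$
where $\nu$ is the Coulomb coupling. If the expansion is uniformly accelerated and at least one level fails this test, every solution is asymptotically a finite sum of Minkowski bound states and a free wave. The critical expansion rate is $H(t)\sim h/\log t$.

## 1 Introduction

The bound states of the Dirac–Coulomb equation in Minkowski space are known in closed form. For the de Sitter scale factor, Yagdjian [1] used the fundamental solution of [2] to write explicitly the spherical waves that start from such a bound state. The nucleus enters those formulas only through the initial value, and the wave itself obeys the free equation. The fate of the levels when the electric field and the expansion act together is left open in [1]. We determine it here for a general scale factor.

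Let the metric be $dt^2-a(t)^2dx^2$ for $t\ge0$, with $a(0)=1$ and $H=\dot a/a$. The equation of the atom is
$$\Big(i\gamma^0\partial_t+\frac{i}{a}\gamma^k\partial_k+\frac32 iH\gamma^0+\frac{\nu}{a|x|}\gamma^0-m\Big)\Psi=0,\qquad m>0,\quad 0<\nu<1, \tag{1}$$
with the standard gamma matrices. By conformal invariance of Maxwell's equations, $\nu/(a|x|)$ is the potential of a constant point charge; see also [3]. In [1] this form is mentioned as a variant of an equation with a time-independent potential. The latter corresponds to a charge growing like $a(t)$, and we do not treat it.

We assume that $H$ is absolutely continuous and
$$H(t)>0,\qquad \int_0^\infty|\dot H|\,dt<\infty, \tag{2}$$
and write $H_\infty=\lim_{t\to\infty}H(t)$. Every smooth expanding flat model obeying the null energy condition $\dot H\le0$ satisfies (2). The fate of a level $E$ is decided by
$$I(E)=\int_0^\infty H(t)^{-2N}e^{-\pi(m-E)/H(t)}\,dt,\qquad N=\frac{\nu E}{\sqrt{m^2-E^2}}. \tag{3}$$

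Bonnor [4] studied a classical atom in an expanding universe. Price and Romano [5] found that a classical electron either stays bound or joins the expansion, depending on the strength of its binding.

For constant $H$, Volovik [6] derived the tunneling exponent $\pi(m-E)/H$ semiclassically, in the nonrelativistic approximation. Veko et al. [7] reduced the Klein–Gordon atom in de Sitter space to the Heun equation and argued that its levels are quasi-stationary. Belgiorno and Cacciatori [8] proved that the Dirac spectrum is absolutely continuous on charged de Sitter black holes. These backgrounds are stationary.

Adiabatic theorems for resonances are proved in [9, 10, 11]. They are expansions in a small adiabatic parameter, whereas we need the limit $t\to\infty$ for one fixed scale factor. To our knowledge, neither the criterion (3) nor the representation in Theorem 2 has been obtained before.

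We borrow three ideas. Resonant states are taken to be regular across the horizon, with dual states supported inside it, as in Vasy [12]. Derivatives are controlled by the red shift, as in Dafermos and Rodnianski [13]. The resonance is estimated by the complex WKB method on progressive paths [14].

Section 2 begins with the two theorems. Subsection 2.1 contains a priori estimates, Subsection 2.2 constructs the resonance attached to a level, and Subsection 2.3 proves Theorem 1. Subsections 2.4 and 2.5 prove Theorem 2, and Subsection 2.6 gives examples. The facts we need about the Minkowski atom are collected in the appendix.

## 2 Dirac–Coulomb waves in the expanding universe

Put $\beta=\gamma^0$ and $\alpha^k=\gamma^0\gamma^k$. Equation (1) conserves $\int|\Psi|^2a^3dx$. In comoving coordinates, $\psi=a^{3/2}\Psi$ satisfies
$$i\partial_t\psi=(a^{-1}D+m\beta)\psi,\qquad D=-i\alpha\cdot\nabla-\nu/|x|. \tag{4}$$
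In the proper coordinates $y=a(t)x$, the function $u(y,t)=\Psi(y/a,t)$ satisfies
$$i\partial_tu=(h_0+H(t)A)u,\qquad h_0=D+m\beta,\qquad A=-i\big(y\cdot\nabla+\tfrac32\big). \tag{5}$$
We use the distinguished self-adjoint realization of $D$. By a solution we mean an $L^2$ solution given by the unitary propagator of (4). Let $\Phi_\lambda$ be the orthonormal bound states of $h_0$, with energies $E_\lambda$ and numbers $N_\lambda$ as in (A.1). We write $f\asymp g$ if $f/g$ lies between two positive constants.

**Theorem 1.** *Assume (2) and $H_\infty=0$. For each $\lambda$ there is a continuous function $z_\lambda(H)$, defined for small $H>0$, such that*
$$z_\lambda(H)=E_\lambda+O(H^2),\qquad \Gamma_\lambda(H):=-2\operatorname{Im}z_\lambda(H)\asymp H^{-2N_\lambda}e^{-\pi(m-E_\lambda)/H}, \tag{6}$$
*and the following statements hold.*

*(i) For all large $T$, the solution with $u(T)=\Phi_\lambda$ satisfies*
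$$\sup_{t\ge T}\Big|\langle\Phi_\lambda,u(t)\rangle-\exp\Big(-i\int_T^tz_\lambda(H(t'))\,dt'\Big)\Big|\le C_\lambda\int_T^\infty|\dot H|\,dt .$$

*(ii) Let $I(E_\lambda)<\infty$, and let $\Theta_\lambda(t)$ be a real primitive of $\operatorname{Re}z_\lambda(H(t))$ for large $t$. There is a unique solution $u_\lambda$ with*
$$\|u_\lambda(t)-e^{-i\Theta_\lambda(t)}\Phi_\lambda\|\to0\qquad(t\to\infty).$$

*(iii) If $I(E_\lambda)=\infty$, then $\langle\Phi_\lambda,u(t)\rangle\to0$ for every solution $u$.*

For the second theorem we assume that there is an event horizon whose proper radius is at most a constant times the Hubble radius:
$$\sup_{t\ge0}H(t)a(t)\tau(t)<\infty,\qquad \tau(t):=\int_t^\infty\frac{dt'}{a(t')}. \tag{7}$$
This holds if $H_\infty>0$. It also holds for uniformly accelerated expansion, that is, if $-\dot H\le\theta H^2$ for large $t$ with some $\theta<1$. Indeed, in that case $\frac{d}{dt}(aH)^{-1}\le-(1-\theta)/a$.

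**Theorem 2.** *Assume (2) and (7). Suppose that $I(E)=\infty$ for at least one level, as is always the case when $H_\infty>0$. Then the set $\Lambda=\{\lambda:I(E_\lambda)<\infty\}$ is finite, and it is empty when $H_\infty>0$. Every solution of (1) has a unique representation*
$$\Psi(x,t)=\sum_{\lambda\in\Lambda}c_\lambda e^{-i\Theta_\lambda(t)}\Phi_\lambda(a(t)x)+\Psi^{\rm free}(x,t)+o(1),\qquad t\to\infty, \tag{8}$$
*where $\Psi^{\rm free}$ solves (1) with $\nu=0$ and the remainder is measured in $L^2(a^3dx)$. The map $\Psi(\cdot,0)\mapsto\big((c_\lambda),\Psi^{\rm free}(\cdot,0)\big)$ is unitary from $L^2$ onto $\mathbb C^\Lambda\oplus L^2$.*

### 2.1 A priori estimates and the radial equation

For $j=1,2$, let $\mathcal D_j$ be the domain of $h_0^j$, with graph norm $\|\cdot\|_j$.

**Lemma 1.** *Assume (2). If $u(T)\in\mathcal D_j$, then $\|u(t)\|_j\le C\|u(T)\|_j$ for all $t\ge T$, with $C$ independent of $t$ and $T$.*

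*Proof.* After a dilation of $x$ we may suppose $a(T)=1$. Let a prime denote the derivative in conformal time $\xi=\int dt/a$. Then (4) reads $i\psi'=L\psi$ with $L=D+ma\beta$, and $\|L^j\psi\|=a^j\|h_0^ju\|$.

The operator $ma\beta$ is bounded, and $a'=a^2H$ is locally absolutely continuous. The standard regularity theory for evolution equations therefore allows us to differentiate the equation $j$ times in the mild sense. For $\psi_1=i\psi'=L\psi$ and $\psi_2=i\psi_1'$ we obtain
$$i\psi_1'=L\psi_1+ima'\beta\psi,\qquad i\psi_2'=L\psi_2+2ima'\beta\psi_1-ma''\beta\psi .$$
Duhamel's formula and $a'>0$ give
$$\|\psi_1\|\le\|\psi_1(T)\|+m(a-1)\|\psi\|\le Ca\|u(T)\|_1 .$$
By (2), the variation of $a^2H$ on $[T,t]$ is at most $Ca(t)^2$. Hence the second equation gives $\|\psi_2\|\le Ca^2\|u(T)\|_2$. Finally, $L^2\psi=\psi_2-ima^2H\beta\psi$. ∎

Equation (5) preserves the partial waves. In each of them the unknown is a function $v=(v_+,v_-)$ of $r=|y|$, and the operators are given by (A.2). For a constant $H$, put
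$$s=Hr,\qquad \mathcal E=z+\frac\nu r+\frac{iH}2,\qquad w_\pm=m\pm\frac{i\kappa}r .$$
The equation $(h_0+HA-z)v=f$ becomes
$$v'=Bv+i\begin{pmatrix}f_+/(1+s)\\-f_-/(1-s)\end{pmatrix},\qquad B=\begin{pmatrix}\dfrac{i\mathcal E}{1+s}&\dfrac{-iw_-}{1+s}\\[2mm]\dfrac{iw_+}{1-s}&\dfrac{-i\mathcal E}{1-s}\end{pmatrix}. \tag{9}$$
The eigenvalues of $B$ are $ip_\pm$, where
$$p_\pm=\frac{-s\mathcal E\pm\sqrt{\mathcal E^2-w_+w_-(1-s^2)}}{1-s^2}. \tag{10}$$
For real $H$, the flux $J=(1+s)|v_+|^2-(1-s)|v_-|^2$ satisfies
$$J'=-2(\operatorname{Im}z)|v|^2-2\operatorname{Im}(v^*f). \tag{11}$$
If $r^{-1/2}v$ and $f$ are square integrable near $0$, then $J(0+)$ exists and $J/r$ is integrable there. Hence $J(0+)=0$.

For real $E$ define $q$ on $[0,1)$ by
$$q(s)=\frac{\sqrt{(m^2(1-s^2)-E^2)_+}}{1-s^2},\qquad\text{so that}\qquad \int_0^1q\,ds=\frac\pi2(m-|E|)_+ . \tag{12}$$
For $|E|<m$ the integral is computed by substituting $s=s_0\sin\theta$, where $s_0=\sqrt{1-E^2/m^2}$.

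**Lemma 2.** *Given $E\in\mathbb R$ and small $\varepsilon,\varepsilon'>0$, there are $\eta,C>0$ with the following property. Let $0<H_0<\eta$, and let complex $H,z$ satisfy $|H-H_0|\le\eta H_0$ and $|z-E|\le\eta$. Then every solution of $v'=Bv$ obeys*
$$|v(r)|\le C\exp\Big[\frac1{H_0}\Big(\varepsilon'+\int_{H_0r}^{H_0\tilde r}q\,ds\Big)\Big]|v(\tilde r)|,\qquad \frac1\eta\le r\le\tilde r\le\frac{1-\varepsilon}{H_0}.$$

*Proof.* Let $B^0(s)$ be $B$ with $\mathcal E=E$ and $w_\pm=m$. Its eigenvalues have real parts $\pm q(s)$. Thus $\|e^{-lB^0(s)}\|\le C_0(1+l)e^{q(s)l}$ for $l\ge0$ and $0\le s\le1-\varepsilon$.

Fix $l$ with $2C_0(1+l)\le e^{\varepsilon'l/2}$. On an $r$-interval of length $l$, the matrix $B$ differs from a constant matrix $B^0(s)$ by $O(\eta(1+l))$. For small $\eta$, the backward transition matrix over that interval therefore has norm at most $e^{(q(s)+\varepsilon'/2)l}$. Multiply these bounds and replace the Riemann sum by the integral. ∎

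### 2.2 The resonance produced by a bound state

Fix a partial wave and a level $E$ in it. Let $\phi^0$ be the normalized radial eigenfunction, with its phase chosen so that $\phi^0_-=\overline{\phi^0_+}$.

**Proposition 3.** *For small $H>0$ there are a smooth function $z(H)$ satisfying (6) and linear functionals $\ell_H$ such that, for $v\in\mathcal D_2$,*
$$\ell_H\big((h_0+HA)v\big)=z(H)\,\ell_H(v), \tag{13}$$
$$|\ell_H(v)-\langle\phi^0,v\rangle|\le CH\|v\|_1,\qquad|\partial_H\ell_H(v)|\le C\|v\|_2 . \tag{14}$$

*Proof.* **Step 1: the solution that is regular at the horizon.** The leading parts of (10) are
$$p_\pm^0(s)=\frac{-sE\pm m\sqrt{s^2-s_0^2}}{1-s^2}.$$
We take the root positive for $s>s_0$ and continue it through the upper half-plane. Then $p_+^0$ is holomorphic at $s=1$ and real on $[s_0,\infty)$, while $\operatorname{Im}p_+^0=q$ on $[0,s_0]$.

For small $\varepsilon>0$, let $\mathcal C$ be the broken line with vertices
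$$0,\qquad s_0/2,\qquad 3s_0/4+i\varepsilon,\qquad 1+i\varepsilon,$$
followed by the circle $|s-1|=\varepsilon$ traversed clockwise infinitely many times. If $\dot s$ is the unit tangent, then
$$\operatorname{Im}\big[(p_+^0-p_-^0)\dot s\big]\ge c>0\quad\text{on }\mathcal C. \tag{15}$$
To see this, note that $p_+^0-p_-^0=2m\sqrt{s^2-s_0^2}/(1-s^2)$.

- On $[0,3s_0/4]$ this equals $2iq$, which covers the first two segments when $\varepsilon$ is small.
- On the third segment, $\sqrt{s^2-s_0^2}$ and $(1-s^2)^{-1}$ both have argument in $(0,\pi/2)$.
- On the circle, $(p_+^0-p_-^0)\dot s=iE/\varepsilon+O(1)$.

Choose $\eta$ small relative to $\varepsilon$, put $r_1=1/\eta$, and take $H_0>0$ small relative to $\eta$. We allow complex parameters with $|z-E|<\eta$ and $|H-H_0|<\eta H_0$. The constants below do not depend on $H_0$, $H$ or $z$.

Let $r$ run along the part of $H_0^{-1}\mathcal C$ that begins at $r_1$. There $p_\pm=p^0_\pm(H_0r)+O(\eta)$, so (15) holds for $p_\pm$ as well. Let $S$ be the matrix whose columns are the eigenvectors $\big(1,(\mathcal E-(1+s)p_\pm)/w_-\big)^T$ of $B$. Both $S$ and $S^{-1}$ are bounded on the path. The substitution $\phi=Sb$ turns $\phi'=B\phi$ into
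$$b'=\big(\operatorname{diag}(ip_+,ip_-)+R\big)b,\qquad R=-S^{-1}S'=O(|r|^{-2}+H_0).$$
The ratio $\zeta=b_2/b_1$ obeys
$$\zeta'=i(p_--p_+)\zeta+Q(\zeta),\qquad Q(\zeta)=R_{21}+(R_{22}-R_{11})\zeta-R_{12}\zeta^2 .$$
We solve this equation by means of
$$\zeta(r)=-\int_r^\infty\exp\Big(i\int_r^{\tilde r}(p_+-p_-)\Big)Q(\zeta(\tilde r))\,d\tilde r,$$
where both integrals are taken along the path. By (15) the kernel decays exponentially in arc length, and $R$ is small. The right side is therefore a contraction of the ball $\sup|\zeta|\le1$. The fixed point is holomorphic in $(z,H)$, and by uniqueness it is periodic on the circle.

Set
$$b_1=\exp\int_{r_1}^r(ip_++R_{11}+R_{12}\zeta),\qquad b_2=\zeta b_1 .$$
Up to the end of the first turn around the circle we have $\int\|R\|\,|dr|\le C$. On this part of the path, therefore,
$$|\phi(r)|\asymp\Big|\exp\Big(i\int_{r_1}^rp_+\,d\tilde r\Big)\Big|. \tag{16}$$

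One turn around the circle multiplies $\phi$ by a scalar. This scalar is bounded, because $p_+$ is holomorphic inside the circle. The only singular point of the system inside the circle is $r=1/H$, with exponents $0$ and $i\mathcal E/H$. The corresponding clockwise multipliers are $1$ and $e^{2\pi\mathcal E/H}$, and the second is exponentially large. Hence $\phi$ is the solution with exponent $0$, and it is holomorphic in the disc $|H_0r-1|\le\varepsilon$. In particular, $\phi$ does not depend on the auxiliary number $H_0$.

By (16), $\phi$ decays exponentially on $[r_1,s_0/(2H_0)]$. On the circle it satisfies
$$|\phi|\le C\exp\Big[-\frac1{H_0}\Big(\int_0^1q\,ds-O(\varepsilon)-O(\eta)\Big)\Big].$$
The maximum principle extends this bound to the disc. Lemma 2 carries it back along the real axis to $r=s_0/(2H_0)$, at the cost of $\int_{s_0/2}^1q+\varepsilon'$ in the exponent. Since $\int_0^{s_0/2}q>0$, we may fix $\varepsilon$ and $\varepsilon'$, and then $\eta$, so that
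$$|\phi(r)|\le Ce^{-c|r|}\quad\text{on }[r_1,(1+\varepsilon)/H_0]\text{ and in the disc}. \tag{17}$$

**Step 2: matching at the nucleus.** The exponents at $r=0$ are $\pm\mu$, where $\mu=\sqrt{\kappa^2-\nu^2}$. The Frobenius solution $\phi^{\rm reg}$ with exponent $\mu$ is holomorphic in $(z,H)$ near $(E,0)$. Put
$$\mathcal W(z,H)=\det(\phi^{\rm reg},\phi)\big|_{r=r_1}.$$

Let $H_0\to0$. By (17), every limit of $\phi$ is a decaying solution of the system with $H=0$, normalized by $b_1(r_1)=1$. There is only one such solution, because the Wronskian of that system is constant. So $\mathcal W(z,H)$ converges boundedly, and hence locally uniformly in $z$, to a holomorphic function $\mathcal W(z,0)$.

This limit is the denominator of the Green function of $h_0$. Since $h_0$ is self-adjoint, it has a simple zero at $E$. By Hurwitz's theorem, $\mathcal W(\cdot,H)$ has exactly one zero $z(H)$ near $E$. This zero is holomorphic in $H$ and tends to $E$.

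From now on $z=z(H)$. We renormalize $\phi$ by the condition $\int_0^1(\phi^0)^*\phi\,dr=\int_0^1|\phi^0|^2dr$. Then $\phi\to\phi^0$ locally uniformly, and (16) and (17) remain valid. Using the equation away from the horizon and Cauchy's inequality near it, we also have
$$|\phi|+|r\phi'|\le C\min(r,1)^\mu e^{-cr},\qquad 0<r\le(1+\varepsilon/2)/H_0 . \tag{18}$$

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small $\delta>0$ put $\chi_0(r)=\chi(H_0r/\delta)$. By (18), $\chi_0\phi\in\mathcal D_1$ and
$$(h_0-z)\chi_0\phi=-HA\chi_0\phi+O(e^{-c/H_0})=O(H_0)\quad\text{in }L^2 .$$
Pairing with $\phi^0$ gives $z-E=O(H_0)$. Since $E$ is a simple isolated eigenvalue, our normalization then gives
$$\|\chi_0\phi-\phi^0\|\le CH_0 . \tag{19}$$
Pairing once more, we find $z-E=H\langle A\phi^0,\phi^0\rangle+O(H_0^2)$. The first term vanishes because $\phi_-^0=\overline{\phi_+^0}$. Thus $z=E+O(H_0^2)$.

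**Step 3: the width.** Take $H=H_0$ and $r_2=(1+\varepsilon)/H$. By (11),
$$J(r_2)=\Gamma\int_0^{r_2}|\phi|^2dr .$$
The integral tends to $1$. Beyond the horizon $J$ is a positive definite form, so $\Gamma\asymp|\phi(r_2)|^2$.

Expand (10) along the path, using $\partial_{\mathcal E}p_+=E/(i\sqrt{m^2-E^2})+O(|s|)$ at leading order. This gives
$$ip_+=ip_+^0(Hr)+\frac Nr+O(H+|r|^{-2}).$$
By Cauchy's theorem and (12), $\operatorname{Im}\int_0^{1+\varepsilon}p_+^0\,ds=\frac\pi2(m-E)$. Now (16) yields
$$|\phi(r_2)|\asymp H^{-N}e^{-\pi(m-E)/(2H)},$$
which proves (6).

**Step 4: the functional.** For real $H$ define
$$\ell_H(v)=\int_0^{1/H}\omega\Big(\frac{\phi_-v_+}{1+s}+\frac{\phi_+v_-}{1-s}\Big)dr,\qquad \omega=(1-s^2)^{\frac12-\frac{iz}H}\Big(\frac{1+s}{1-s}\Big)^{i\nu}. \tag{20}$$
For small $H$ we have $|\omega|=(1-s^2)^{1/2-\Gamma/(2H)}\le(1-s^2)^{1/4}$. The integral therefore converges for every $v\in L^2(0,1/H)$ that is bounded near $1/H$.

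Direct differentiation gives $\omega'=-(\operatorname{tr}B)\omega$. If $v\in\mathcal D_2$ and $f=(h_0+HA-z)v$, then (9) implies
$$\frac d{dr}\big[\omega(\phi_+v_--\phi_-v_+)\big]=-i\omega\Big(\frac{\phi_-f_+}{1+s}+\frac{\phi_+f_-}{1-s}\Big).$$
The bracket vanishes at $r=1/H$. At $r=0$ it has a limit, and this limit is zero because $|\phi||v|/r$ is integrable. Hence $\ell_H(f)=0$, which is (13).

To prove (14), split (20) by inserting $\chi_0$ and $1-\chi_0$. On the support of $\chi_0$, and for complex $H$ with $|H-H_0|<\eta H_0$,
$$|\omega/(1\pm s)-1|\le CH_0r(1+r)e^{C\delta r}.$$
Choose $\delta$ so that $C\delta$ is less than half the decay rate in (18). By (19), the kernel of the first part is then $\overline{\phi^0}+O(H_0)$ in $L^2$. This kernel is holomorphic in $H$, so by Cauchy's inequality its $H$-derivative at $H_0$ is $O(1)$.

In the second part take $H$ real and substitute $r=s/H$, which fixes the upper limit of integration. Differentiation in $H$ produces powers of $1/H$, a factor $\log(1-s^2)$, and the derivatives $z'(H)$, $\phi'$, $\partial_H\phi$ and $v'$. By (18) and Cauchy's inequality, $z'(H)$ is bounded, and $\phi,\phi',\partial_H\phi$ are $O(e^{-c/H})$ on the range of integration. So the second part is at most $Ce^{-c/H}\sup_{r\ge1}|v|$, and its derivative is at most $Ce^{-c/H}\sup_{r\ge1}(|v|+|v'|)$. Together with (A.3), this proves (14). ∎

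### 2.3 Survival of a level: proof of Theorem 1

We work in the partial wave of $\Phi_\lambda$. Let $T$ be so large that Proposition 3 applies to $H(t)$ for all $t\ge T$, and let $v$ be a solution with $v(T)\in\mathcal D_2$.

By the proof of Lemma 1, $v$ is continuously differentiable in $t$ with values in $L^2(0,\rho)\cap H^1(1,\rho)$, for every $\rho>1$. So $c(t)=\ell_{H(t)}(v(t))$ is locally absolutely continuous, and (13) gives
$$\dot c=-iz(H)\,c+\dot H\,(\partial_H\ell_H)(v).$$
We have $\operatorname{Im}z<0$, and $H(t)\le\int_T^\infty|\dot H|$ for $t\ge T$. Integrating, and using (14) and Lemma 1, we obtain
$$\Big|\langle\phi^0,v(t)\rangle-e^{-i\int_T^tz}\langle\phi^0,v(T)\rangle\Big|\le C\|v(T)\|_2\int_T^\infty|\dot H|\,dt',\qquad t\ge T. \tag{21}$$
Taking $v(T)=\phi^0$ proves (i).

By (6), $I(E_\lambda)$ is finite exactly when $\int^\infty\Gamma_\lambda(H(t))\,dt$ is finite.

Suppose these integrals diverge. If $v(0)\in\mathcal D_2$, then $\|v(T)\|_2$ is bounded in $T$ by Lemma 1. Letting first $t\to\infty$ and then $T\to\infty$ in (21) gives $\langle\phi^0,v(t)\rangle\to0$. Density and unitarity extend this to all solutions, which proves (iii).

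Suppose the integrals converge. Let $u^T$ be the solution with $u^T(T)=e^{-i\Theta_\lambda(T)}\Phi_\lambda$. Scalar products of solutions are constant in time, so (i) gives, for $t\ge T$,
$$\langle u^t,u^T\rangle=\exp\Big(-\frac12\int_T^t\Gamma_\lambda\Big)+O\Big(\int_T^\infty|\dot H|\Big).$$
The right side tends to $1$ as $T\to\infty$, uniformly in $t\ge T$. The unit vectors $u^T$ therefore converge to a solution $u_\lambda$, and
$$\|u_\lambda(t)-e^{-i\Theta_\lambda(t)}\Phi_\lambda\|=\|u_\lambda-u^t\|\to0 .$$
Uniqueness follows from unitarity. This proves (ii). ∎

### 2.4 Waves confined near the Hubble sphere

The next lemma says that only the low-lying bound states can be confined for an exponentially long time. Fix a partial wave and numbers $K\ge2$, $0<\delta<\pi m$ and $H_\infty\ge0$. Write $\|\cdot\|_{[H]}$ for the norm of $L^2(0,K/H)$.

If $H_\infty=0$, let $P$ be the spectral projection of $h_0$ for the interval $[-m+\delta/\pi,\,m-\delta/\pi]$; it has finite rank. If $H_\infty>0$, let $P=0$.

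**Lemma 4.** *For every $\vartheta>0$ there is $C$ such that*
$$\|(1-P)g\|_{[H]}\le\vartheta\|g\|_1+Ce^{\delta/H}\|(h_0+HA-E)g\|_{[H]} \tag{22}$$
*for all $g\in\mathcal D_1$, all $E\in\mathbb R$, and all $H>0$ with $|H-H_\infty|\le1/C$.*

*Proof.* If not, there are $H_n\to H_\infty$, real $E_n$, and $g_n$ with $\|g_n\|_1=1$, such that $f_n=(h_0+H_nA-E_n)g_n$ satisfies
$$\epsilon_n:=\|f_n\|_{[H_n]}=o(e^{-\delta/H_n}),\qquad\|(1-P)g_n\|_{[H_n]}\ge\vartheta . \tag{23}$$
We omit the index $n$ where convenient.

*Estimate from the horizon.* By (11), $|J|\le2\epsilon_n$ on $(0,K/H]$. For $s\ge1$ this bounds $|g_+|^2+(s-1)|g_-|^2$.

For $s<1$ put $F=\sqrt{1+s}\,|g_+|$. Then $\sqrt{1-s}\,|g_-|\le F+\sqrt{2\epsilon_n}$. Since $E_n$ is real, the first equation in (9) gives
$$|F'|\le\frac{|w_-|}{\sqrt{1-s^2}}\big(F+\sqrt{2\epsilon_n}\big)+|f_+|,\qquad F(1/H)\le\sqrt{2\epsilon_n}.$$
Gronwall's inequality yields, for $0<r\le K/H$,
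$$|g_+|+|1-s|^{1/2}|g_-|\le C\sqrt{\epsilon_n}\,\exp\int_{\min(r,1/H)}^{1/H}\frac{|w_-(\tilde r)|\,d\tilde r}{\sqrt{1-H^2\tilde r^2}} . \tag{24}$$

If $H_\infty>0$, then (24) shows that $g_n\to0$ almost everywhere on $(0,K/H_\infty)$. The embedding $\mathcal D_1\subset L^2(0,\rho)$ is compact, so $\|g_n\|_{[H_n]}\to0$. This contradicts (23).

Now let $H_\infty=0$. For $s\ge1-\varepsilon$, the right side of (24) is at most $Ce^{-(\delta/2-C\sqrt\varepsilon)/H}$. On the short interval $|1-s|\le H^2$ we use instead the uniform bound on $g$ from (A.3). It follows that, for small $\varepsilon$,
$$\|g_n\|_{L^2((1-\varepsilon)/H_n,\,K/H_n)}\to0 . \tag{25}$$

By (A.3), $|E_n|\,\|g_n\|_{[H_n]}\le C$, so unbounded $E_n$ would contradict (23). Passing to a subsequence, we may assume $E_n\to E\in\mathbb R$. Let $q$ be given by (12) for this $E$. Lemma 2 and variation of constants give, for any $\varepsilon'>0$, some $r_1$ and all large $n$,
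$$|g(r)|\le C\exp\Big[\frac1H\Big(-\frac\delta2+C\sqrt\varepsilon+\varepsilon'+\int_{Hr}^1q\,ds\Big)\Big],\qquad r_1\le r\le\frac{1-\varepsilon}H . \tag{26}$$

*Case 1: $|E|>m-\delta/\pi$.* Then $\int_0^1q<\delta/2$. For small $\varepsilon$ and $\varepsilon'$, (25) and (26) give $\|g_n\|_{L^2(r_1,K/H_n)}\to0$.

*Case 2: $|E|\le m-\delta/\pi$.* Choose $0<s_1<s_2<s_0=\sqrt{1-E^2/m^2}$ with $\int_{s_1}^1q<\delta/4$. For small $\varepsilon$ and $\varepsilon'$, (25) and (26) give $\|g_n\|_{L^2(s_1/H_n,K/H_n)}\to0$.

Let $\varphi\in H^1$ be supported in $[\rho,s_2/H]$, and put
$$X=\|(-i\sigma^3\partial_r+m\sigma^1)\varphi\|=(\|\varphi'\|^2+m^2\|\varphi\|^2)^{1/2}.$$
By the Cauchy–Schwarz inequality,
$$\|Hr\varphi'\|+|E|\,\|\varphi\|\le(s_2^2+E^2/m^2)^{1/2}X,$$
and the constant on the right is less than $1$. The remaining terms of $h_0+HA-E_n$ contribute $O(\rho^{-1}+H+|E_n-E|)\|\varphi\|$. Hence, for large $\rho$ and $n$,
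$$\|\varphi\|\le C\|(h_0+HA-E_n)\varphi\| .$$
Apply this to $g_n$ times a cutoff that equals $1$ on $[2\rho,s_1/H]$ and has derivative $O(1/\rho)$. We obtain
$$\limsup_n\|g_n\|_{L^2(2\rho,K/H_n)}\le C/\rho .$$

In both cases, local compactness shows that the restrictions of $g_n$ to $(0,K/H_n)$ converge in $L^2$ along a subsequence. The limit $g_*$ lies in $\mathcal D_1$ and satisfies $h_0g_*=Eg_*$. In Case 1 it vanishes for $r>r_1$, hence identically. In Case 2 it lies in the range of $P$. Since $g_n\rightharpoonup g_*$ and $P$ has finite rank, $\|(1-P)g_n\|_{[H_n]}\to0$. This contradicts (23). ∎

### 2.5 Representation of all solutions: proof of Theorem 2

Since $H$ is bounded, $I(E)=\infty$ implies $I(E')=\infty$ for all levels $E'>E$. Thus $\Lambda$ is finite. If $H_\infty>0$, all the integrals diverge and $\Lambda$ is empty.

**Step 1: the free part.** Let $U$ be the propagator of (4), and $U_0$ the propagator for $\nu=0$. The latter commutes with $\nabla$. For $f\in H^1$, Hardy's inequality gives
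$$\Big\|\frac d{dt}U(0,t)U_0(t,0)f\Big\|\le\frac{2\nu}{a(t)}\|\nabla f\|,$$
and the right side is integrable by (7). By Cook's argument, the strong limit $W=\lim_{t\to\infty}U(0,t)U_0(t,0)$ exists and is an isometry.

Hardy's inequality also gives $\|1_{|x|\le\rho}U_0(t,0)f\|\le2\rho\|\nabla f\|$. On the other hand, $a(t)\to\infty$, so in comoving coordinates each $u_\lambda$ concentrates at $x=0$. Hence the vectors $u_\lambda(0)$, $\lambda\in\Lambda$, are orthogonal to $\operatorname{Ran}W$. They are orthonormal by Theorem 1(ii).

It remains to show that a vector $\psi_0$ orthogonal to $\operatorname{Ran}W$ and to all these $u_\lambda(0)$ is zero.

**Step 2: the solution stays inside the event horizon.** Let $f$ be smooth, with compact support in $|x|>\tau(T)+\varepsilon$. By finite speed of propagation, $U(t,T)f$ is supported in $|x|\ge\varepsilon$ for all $t\ge T$. Therefore
$$\Big\|\frac d{dt}U_0(0,t)U(t,T)f\Big\|\le\frac{\nu\|f\|}{\varepsilon a(t)},$$
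which implies $U(0,T)f\in\operatorname{Ran}W$. Consequently $U(T,0)\psi_0$ vanishes for $|x|>\tau(T)$.

Let $v(t)$ be any partial wave of this solution, written in proper coordinates. By (7), there is $K\ge2$ such that
$$\operatorname{supp}v(t)\subset[0,K/(2H(t))]. \tag{27}$$
For every $\delta$, the projection $P$ of Lemma 4 satisfies $Pv(t)\to0$. This is trivial if $H_\infty>0$. Otherwise it follows from Theorem 1(iii) for $\lambda\notin\Lambda$, and from Theorem 1(ii) and orthogonality for $\lambda\in\Lambda$.

**Step 3: long intervals on which $H$ is nearly constant.** We claim that for some $\delta$ there are intervals $\Delta_n=[t_n,t_n+T_n]$, with $t_n\to\infty$, such that
$$e^{\delta/H_n}\Big(\frac1{T_n}+\frac1{H_n}\int_{\Delta_n}|\dot H|\,dt\Big)\to0,\qquad H_n:=H(t_n). \tag{28}$$
If $H_\infty>0$, take $t_n=T_n=n$.

If $H_\infty=0$, choose a level $E$ with $I(E)=\infty$, and choose $\delta$ with $8\delta<\pi(m-E)$. Then $\int_0^\infty e^{-8\delta/H}dt=\infty$. Put $t_0=0$, and let $t_{n+1}$ be the first time $t$ at which either
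$$t-t_n=e^{2\delta/H_n}\qquad\text{or}\qquad\int_{t_n}^t|\dot H|=e^{-2\delta/H_n}.$$
Then $t_n\to\infty$, and $H\le2H_n$ on $[t_n,t_{n+1}]$ for large $n$.

If the first alternative occurred only finitely often, (2) would give $\sum e^{-2\delta/H_n}<\infty$. It would follow that
$$\int_0^\infty e^{-8\delta/H}dt\le C+\sum_ne^{2\delta/H_n}e^{-4\delta/H_n}<\infty,$$
a contradiction. So the first alternative occurs infinitely often, and those intervals satisfy (28).

**Step 4: conclusion.** Given $\varepsilon>0$, take a solution $\tilde v$ with $\tilde v(0)\in\mathcal D_1$ and $\|\tilde v-v\|\le\varepsilon$. By Lemma 1, $\|\tilde v(t)\|_1\le M$ for all $t$. Take a real $b\in C_0^\infty(0,1)$ with $\int b^2=1$, and put
$$g_n(t)=T_n^{-1/2}\,b\Big(\frac{t-t_n}{T_n}\Big)\tilde v(t).$$
By (5) and (A.3),
$$\Big(\int\|(i\partial_t-h_0-H_nA)g_n\|_{[H_n]}^2dt\Big)^{1/2}\le CM\Big(\frac1{T_n}+\frac1{H_n}\int_{\Delta_n}|\dot H|\,dt\Big).$$
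Take the Fourier transform in $t$, apply (22) at each frequency, and use Plancherel's theorem. By (28),
$$\limsup_n\Big(\int\|(1-P)g_n\|_{[H_n]}^2dt\Big)^{1/2}\le\vartheta M .$$
Since $\vartheta$ is arbitrary, this upper limit is zero.

However, $H(t)\ge H_n/2$ on $\Delta_n$ for large $n$. So (27) and $Pv(t)\to0$ give, uniformly on $\Delta_n$,
$$\|(1-P)\tilde v(t)\|_{[H_n]}\ge\|v\|-\varepsilon-o(1).$$
Hence $\|v\|\le\varepsilon$ for every $\varepsilon>0$. All partial waves vanish, and $\psi_0=0$.

We have shown that $L^2=\operatorname{span}\{u_\lambda(0):\lambda\in\Lambda\}\oplus\operatorname{Ran}W$. This is (8), with $c_\lambda=\langle u_\lambda(0),\Psi(\cdot,0)\rangle$ and $\Psi^{\rm free}(\cdot,0)=W^*\Psi(\cdot,0)$. Uniqueness and unitarity follow from the same decomposition. ∎

### 2.6 Examples of scale factors

**De Sitter and $\Lambda$CDM models.** Here $H_\infty>0$. The atom is completely ionized from every initial state, and $W$ is unitary. For $a=e^{Ht}$, the wave $\Psi^{\rm free}$ is given by the explicit formulas of [1, 2]. Those formulas therefore describe every solution of the Coulomb problem at late times, once the initial value $\Phi$ is replaced by $W^*\Phi$. If $W^*\Phi\in H^1$, the error is at most $2\nu H^{-1}e^{-Ht}\|\nabla W^*\Phi\|$.

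**Power laws.** If $H(t)\log t\to0$, every level survives. This covers $a=(1+t)^p$ for all $p>0$. In that case $\int H^2dt<\infty$, so for every $\lambda$ there is a solution of (1) with
$$\Psi(x,t)=e^{-iE_\lambda t}\Phi_\lambda(a(t)x)+o(1).$$

**The critical rate.** Let $H(t)=h/\log(t+2)$ with $h>0$. Conditions (2) and (7) hold, and
$$\Lambda=\{\lambda:\ \pi(m-E_\lambda)>h\}.$$
The ionization is complete if and only if $h\ge\pi m(1-\sqrt{1-\nu^2})$. For smaller $h$, the finitely many levels with binding energy above $h/\pi$ survive and all others are emptied.

**The borderline for one level.** Suppose that $\pi(m-E_\lambda)/H(t)=\log t+b\log\log t$ for large $t$. The integrand in (3) is then comparable to $t^{-1}(\log t)^{2N_\lambda-b}$. The level survives if and only if $b>2N_\lambda+1$, so the power of $H$ in (3) cannot be omitted.

## 3 Conclusions

With the Coulomb field kept in the equation, each level of the atom obeys an all-or-nothing law. Either it is the limit of an exact solution, or its occupation tends to zero for every solution. The integral (3) decides between the two for all scale factors satisfying (2). Under (7), if some level is lost, the surviving levels and the free waves account for all solutions.

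We have not proved the representation (8) when all levels survive, as happens for power laws. In that case Theorem 1 constructs all the bound solutions $u_\lambda$. Their completeness, together with the free waves, would require estimates that are uniform as $E_\lambda\to m$.

## A Appendix. The hydrogen-like atom in Minkowski space-time

The facts in A.1 and the description of the domain in A.2 are standard; see [15, Chs. 4 and 7] and [16, 17].

**A.1 Levels.** For $0<\nu<1$, the operator $h_0$ has a unique self-adjoint realization whose domain consists of spinors with finite potential energy. This domain contains $H^1$, does not depend on $m$, and is invariant under dilations.

The spectrum in $(-m,m)$ consists of the eigenvalues
$$E_\lambda=\frac{mN_\lambda}{\sqrt{N_\lambda^2+\nu^2}},\qquad N_\lambda=n+\sqrt{\kappa^2-\nu^2},\qquad\lambda=(n,\kappa,m_j). \tag{A.1}$$
Here $\kappa$ is a nonzero integer, and the magnetic number $m_j$ takes $2|\kappa|$ values. The integer $n$ satisfies $n\ge0$ for $\kappa<0$ and $n\ge1$ for $\kappa>0$. The eigenvalues are simple in each partial wave $(\kappa,m_j)$, have finite total multiplicity, and accumulate only at $m$. The eigenfunctions decay exponentially. The number $N_\lambda$ agrees with $N$ in (3).

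**A.2 Radial operators.** After a constant unitary change of basis, each partial wave is identified with $L^2((0,\infty);\mathbb C^2)$, and
$$h_0=-i\sigma^3\partial_r+m\sigma^1+\frac\kappa r\sigma^2-\frac\nu r,\qquad A=-i\Big(r\partial_r+\frac12\Big). \tag{A.2}$$
The domain $\mathcal D_1$ consists of those $v\in L^2$ for which $h_0v$ and $r^{-1/2}v$ lie in $L^2$. The conjugation $v\mapsto\sigma^1\bar v$ commutes with $h_0$, which permits the choice $\phi_-^0=\overline{\phi_+^0}$.

The closed graph theorem and (A.2) give $\|r^{-1/2}v\|+\|\min(r,1)v'\|\le C\|v\|_1$, with $C$ depending on $\kappa$. Hence the embedding $\mathcal D_1\subset L^2(0,\rho)$ is compact, and for $\rho\ge1$
$$\|Av\|_{L^2(0,\rho)}\le C\rho\|v\|_1,\qquad\sup_{r\ge1}|v|\le C\|v\|_1,\qquad\sup_{r\ge1}|v'|\le C\|v\|_2 . \tag{A.3}$$
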